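\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\def\P{\mathcal P}

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{cor}[theo]{\textbf{Corollary}}
\newtheorem{defi}[theo]{\textbf{Definition}}
\newtheorem{assumption}[theo]{\textbf{Assumption}}
\newtheorem{rem}[theo]{\textbf{Remark}}

\title{\bf Bistable equations with nonlinear truncated Laplacians: a sharp threshold for radial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\vspace{10pt}

\begin{abstract}
We classify the radial viscosity solutions to bistable equations driven by the sum of the $k$ largest, or smallest, eigenvalues of the Hessian matrix. Among sign-changing solutions, a single initial value separates the localized ones from the unbounded ones. This proves a conjecture made by Alfaro and Jouan for odd nonlinearities. In place of oddness, we only need the area under the rising part of the positive hump to be at most $k$ times the area of the negative hump. We show that the constant $k$ is optimal for every $k\geq 2$, and that odd nonlinearities with several humps can have arbitrarily many thresholds. We also prove that, in the setting of the conjecture, the threshold increases with $k$, and we find its asymptotic behaviour.
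\end{abstract}

\section{Introduction}\label{s:intro}

The subject of this paper is the pair of degenerate elliptic equations
\begin{equation}\label{eq-moins}
\P_k^-U+g(U)=0\quad\text{ in }\R^N,
\end{equation}
and
\begin{equation}\label{eq-plus}
\P_k^+U+g(U)=0\quad\text{ in }\R^N,
\end{equation}
where $1\leq k<N$ and $g$ is bistable, for instance $g(U)=U-U^3$. We complete the classification of their radial solutions, and we determine how unbalanced $g$ can be before this classification breaks down.

\medskip

If $\lambda_1(D^2U)\leq\dots\leq\lambda_N(D^2U)$ are the eigenvalues of the Hessian matrix of $U$, the truncated Laplacians are
$$
\P_k^-U:=\sum_{i=1}^k\lambda_i(D^2U),\qquad \P_k^+U:=\sum_{i=N-k+1}^N\lambda_i(D^2U).
$$
They come from geometry, see Sha \cite{Sha}, Wu \cite{Wu}, and Ambrosio and Soner \cite{AS}. For the Dirichlet problem and the maximum principle we refer to \cite{HL}, \cite{CLN}, \cite{BGI}, and for Liouville theorems to \cite{BGL}. Radial solutions are studied in \cite{BGI2} for a prescribed source term, and in \cite{BDL} in punctured balls.

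\medskip

For the Allen-Cahn nonlinearity, radial solutions with $0<|U(0)|<1$ oscillate when the operator is the Laplacian \cite{MMP}. Pucci's operators also admit oscillating solutions \cite{AP}. Truncated Laplacians behave differently: Birindelli and Galise \cite{BG} found radial solutions of constant sign that vanish at infinity.

Alfaro and Jouan \cite{AJ} then examined all initial values $\xi=U(0)$. They take $g$ odd, with zeros $-\alpha$, $0$, $\alpha$ and exactly two critical points, both nondegenerate, and they follow the switches of the solution between a first order and a second order ODE. Their classification is complete for $k=1$. For $k\geq2$ and $0<\xi<\alpha$, they prove in \cite[Theorem 2.6]{AJ} that the solution to \eqref{eq-plus} tends to $0$ if $\xi<\underline\xi$, tends to $-\infty$ if $\xi>\overline\xi$, and tends to $-\alpha$ for at least one $\xi\in[\underline\xi,\overline\xi]$. They conjecture that one can take $\underline\xi=\overline\xi$, see also \cite[Remark 3.9]{AJ}. To our knowledge this question has remained open.

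We prove the conjecture, for a wider class of nonlinearities and of solutions. The problem turns out to be related to the uniqueness of ground states for the Laplacian in $\R^k$ (subsection \ref{ss:final}), and we borrow two ideas from that subject. Differentiation with respect to the shooting parameter is classical, see Coffman \cite{Cof} and Kwong \cite{Kwo}. The comparison of two solutions at equal heights, and the weighted energy of subsection \ref{ss:k}, come from the separation arguments of Peletier and Serrin \cite{PS1,PS2}. However, the uniqueness criteria that we know of, such as \cite{PS1,PS2,PuS,ST} or the recent \cite{YZ}, require the monotonicity of some quotient built from the nonlinearity. No such property is available under our assumptions. The new ingredient is Lemma \ref{lem:key}, which relies only on the monotonicity of $g$ and on an energy inequality, and which leads to the optimal constant.

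\section{Main results}\label{s:results}

The following assumption is in force throughout the paper.

\begin{assumption}[Bistable nonlinearity]\label{ass:bistable}
The function $g:\R\to\R$ is locally Lipschitz continuous, $\liminf_{s\to0^+}g(s)/s>0$, and there are $\alpha>0$, $\gamma>0$ such that
$$
g>0\ \text{ on }(-\infty,-\gamma)\cup(0,\alpha),\qquad g<0\ \text{ on }(-\gamma,0)\cup(\alpha,+\infty).
$$
\end{assumption}

The next one is made only when stated. It puts no restriction on the shape of $g$ outside $[0,\alpha]$.

\begin{assumption}[One positive hump]\label{ass:hump}
There is $\beta\in(0,\alpha)$ such that $g$ is nondecreasing on $[0,\beta]$ and nonincreasing on $[\beta,\alpha]$.
\end{assumption}

\begin{defi}[Radial solutions]\label{def:radial}
A radial solution to \eqref{eq-plus} is a continuous function $u:[0,R)\to\R$, with $0<R\leq+\infty$, such that $U(x):=u(|x|)$ is a viscosity solution in $B(0,R)$, and such that $u$ is unbounded if $R<+\infty$. It is called localized if $R=+\infty$ and $u(+\infty)=0$.
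\end{defi}

This class contains the piecewise $\mathcal C^2$ solutions of \cite{AJ}, see Remark \ref{rem:piecewise}.

\begin{rem}[On equation \eqref{eq-moins}]
The change $U\mapsto-U$ turns \eqref{eq-moins} into \eqref{eq-plus} with the nonlinearity $s\mapsto-g(-s)$. We therefore state the results for \eqref{eq-plus} only.
\end{rem}

We set
$$
G(t):=\int_0^tg(s)\,ds,\qquad \Gamma:=G(-\gamma)=\int_{-\gamma}^0|g(s)|\,ds.
$$
Our main result is the following classification.

\begin{theo}[Radial solutions]\label{th:main}
Let $k\geq2$, let Assumption \ref{ass:hump} hold, and suppose that
\begin{equation}\label{area}
G(\beta)\leq k\,\Gamma.
\end{equation}
Then each $\xi\in\R$ is the initial value $u(0)$ of exactly one radial solution to \eqref{eq-plus}, and there is $\xi_k^*\in(\beta,\alpha)$, independent of $N$, such that the following holds.
\begin{enumerate}
\item[(i)] For $\xi\in\{-\gamma,0,\alpha\}$, $u$ is constant.
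\item[(ii)] For $\xi<-\gamma$, $u'<0$ on $(0,R)$ and $u(R^-)=-\infty$.
\item[(iii)] For $\xi>\alpha$, $u'>0$ on $(0,R)$ and $u(R^-)=+\infty$.
\item[(iv)] For $-\gamma<\xi<0$, $u$ is localized and $u'>0$ on $(0,+\infty)$.
\item[(v)] For $0<\xi<\alpha$, the solution has the behaviour (a) below if $\xi>\xi^*_k$, the behaviour (b) if $\xi=\xi_k^*$, and the behaviour (c) if $\xi<\xi_k^*$.
\begin{enumerate}
\item[(a)] $u'<0$ on $(0,R)$ and $u(R^-)=-\infty$.
\item[(b)] $R=+\infty$, $u'<0$ on $(0,+\infty)$ and $u(+\infty)=-\gamma$.
\item[(c)] $u$ is localized and, for some $b>0$, $u'<0$ on $(0,b)$, $-\gamma<u(b)<0$ and $u'>0$ on $(b,+\infty)$.
\end{enumerate}
\end{enumerate}
\end{theo}

If $g$ is odd then $G(\beta)<G(\alpha)=\Gamma$, so that \eqref{area} holds. Theorem \ref{th:main} thus contains the conjecture of \cite{AJ}. For $k=1$, the energy argument of \cite{AJ} gives the same classification without \eqref{area}, with $\xi_1^*\in(0,\alpha)$, see Remark \ref{rem:k1}.

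Let us call \emph{threshold} any $\xi\in(0,\alpha)$ for which (b) occurs. It is natural to ask whether every bistable nonlinearity has a single threshold. The answer is no: the constant $k$ in \eqref{area} cannot be increased, and Assumption \ref{ass:hump} cannot be removed even when $g$ is odd.

\begin{theo}[Optimality]\label{th:optimal}
The following holds.
\begin{enumerate}
\item[(i)] Let $k\geq2$ and $\kappa>k$. There is $g\in\mathcal C^\infty(\R)$ satisfying Assumptions \ref{ass:bistable} and \ref{ass:hump}, with exactly two critical points, both nondegenerate, such that $G(\beta)<G(\alpha)<\kappa\,\Gamma$ and there are at least three thresholds.
\item[(ii)] Let $k\geq1$ and $n\geq1$. There is an odd $g\in\mathcal C^\infty(\R)$ satisfying Assumption \ref{ass:bistable}, equal to $s-s^3$ outside a set of arbitrarily small measure, for which there are at least $2n+1$ thresholds.
\end{enumerate}
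\end{theo}

It is observed in \cite{AJ} that damping makes localized solutions more frequent for $k\geq2$ than for $k=1$. Our last theorem, which covers odd nonlinearities, compares any two values of $k$.

\begin{theo}[Dependence on $k$]\label{th:k}
Let Assumption \ref{ass:hump} hold, with $G(\beta)<\Gamma$. There is a unique $c=c_*>0$ for which the problem
\begin{equation}\label{wave}
\begin{gathered}
\phi''+c\phi'+g(\phi)=0\ \text{ and }\ \phi'<0\ \text{ on }[0,+\infty),\\
\phi(0)=\beta,\qquad\phi'(0)=-g(\beta)/c,\qquad\phi(+\infty)=-\gamma,
\end{gathered}
\end{equation}
has a solution. The sequence $\frac1k\int_\beta^{\xi_k^*}\frac{ds}{g(s)}$, $k\geq 1$, is positive, strictly increasing, and tends to $\frac1{2c_*^2}$. In particular $\xi_k^*$ increases strictly to $\alpha$ and, if $g'(\alpha)$ exists and is negative,
$$
\lim_{k\to+\infty}\frac{\ln(\alpha-\xi_k^*)}{k}=\frac{g'(\alpha)}{2c_*^2}.
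$$
\end{theo}

For cubic nonlinearities, condition \eqref{area} can be dropped by appealing to known results on ground states, see Corollary \ref{cor:cubic}.

\medskip

Section \ref{s:preli} reduces \eqref{eq-plus} to an integral equation, lists the possible behaviours of its solutions, and establishes two comparison lemmas. The three theorems are proved in Section \ref{s:radial}.

\section{Preliminaries}\label{s:preli}

\subsection{A representation formula for radial solutions}\label{ss:formula}

If $U(x)=u(|x|)$ is of class $\mathcal C^2$ near $x\neq0$, the eigenvalues of $D^2U(x)$ are $u''(r)$ and, $N-1$ times, $u'(r)/r$, where $r=|x|$. Hence
\begin{equation}\label{radial}
\P_k^+U(x)=\max\left\{u''(r)+\frac{k-1}ru'(r),\ \frac kru'(r)\right\}.
\end{equation}
We invert this operator by means of a running maximum, as in Skorokhod's reflection problem \cite{Sko}. For $f\in\mathcal C([0,R))$, let
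$$
h_f(s):=\frac{s^k}kf(s)-\int_0^st^{k-1}f(t)\,dt,\qquad\mu_f(r):=\max_{[0,r]}h_f.
$$
We define $Tf\in\mathcal C([0,R))$ by $Tf(0):=0$ and
\begin{equation}\label{def:T}
r^{k-1}Tf(r):=\int_0^rt^{k-1}f(t)\,dt+\mu_f(r)=\max_{0\leq s\leq r}\left(\frac{s^k}kf(s)+\int_s^rt^{k-1}f(t)\,dt\right).
\end{equation}
The last expression shows that $T$ is order preserving, and that
\begin{equation}\label{T-bounds}
\frac rkf(r)\leq Tf(r)\leq\frac rk\max_{[0,r]}f,\qquad|Tf_1(r)-Tf_2(r)|\leq\frac rk\max_{[0,r]}|f_1-f_2|.
\end{equation}

\begin{lem}[Representation formula]\label{lem:formula}
Let $1\leq k<N$ and $u,f\in\mathcal C([0,R))$. Then $U(x)=u(|x|)$ is a viscosity solution to $\P_k^+U+f(|x|)=0$ in $B(0,R)$ if and only if $u\in\mathcal C^1([0,R))$ and $u'=-Tf$.
\end{lem}

\begin{proof}
Assume that $u'=-Tf$. By \eqref{T-bounds}, $U(x)=u(0)-\frac{f(0)}{2k}|x|^2+o(|x|^2)$, so both viscosity inequalities hold at the origin. Let now $|x_0|=r\in(0,R)$. Define $w\in\mathcal C^2((0,R))$ by
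$$
w(r)=u(r),\qquad-s^{k-1}w'(s)=\int_0^st^{k-1}f(t)\,dt+\mu_f(r),
$$
and put $W(x):=w(|x|)$. We have $w''+\frac{k-1}sw'=-f$ and $\frac krw'(r)=-\frac krTf(r)\leq-f(r)$. By \eqref{radial}, $\P_k^+W(x_0)=-f(r)$. Moreover $(u-w)'(s)=-s^{1-k}(\mu_f(s)-\mu_f(r))$ and $\mu_f$ is nondecreasing, so $U\leq W$. A test function touching $U$ from below at $x_0$ thus touches $W$ from below, which gives the supersolution inequality.

Let $\Phi$ be a test function touching $U$ from above at $x_0$. If $\mu_f(r)>h_f(r)$, then $\mu_f$ is constant near $r$, so $U=W$ near $x_0$ and $\P_k^+\Phi(x_0)\geq-f(r)$. Otherwise $\frac kru'(r)=-f(r)$. We have $\nabla\Phi(x_0)=u'(r)x_0/r$, and the restriction of $\Phi$ to the sphere $\{|x|=r\}$ has a local minimum at $x_0$. Therefore $D^2\Phi(x_0)\geq\frac{u'(r)}r\,\mathrm{Id}$ on $x_0^\perp$. This space has dimension $N-1\geq k$, so $\P_k^+\Phi(x_0)\geq\frac kru'(r)=-f(r)$. Hence $U$ is a viscosity solution.

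For the converse, it is now enough to show that two radial viscosity solutions $U$, $V$ differ by a constant in each ball $B(0,r)$, $r<R$. After adding a constant, we have $U=V$ on its boundary. Suppose that $U>V$ somewhere in the ball. For small $\ep>0$ the same is true of $U_\ep:=U+\ep(|x|^2-r^2)$, which solves $\P_k^+U_\ep+f(|x|)=2k\ep$. Doubling the variables \cite[Lemma 3.1 and Theorem 3.2]{CIL}, we get points $x_n,y_n\in B(0,r)$ with $|x_n-y_n|\to0$, and matrices $S_n\leq S_n'$ belonging respectively to the closed superjet of $U_\ep$ at $x_n$ and to the closed subjet of $V$ at $y_n$. Subtracting the two viscosity inequalities gives $2k\ep\leq f(|x_n|)-f(|y_n|)$, which is false for large $n$. Hence $U\leq V$ and, symmetrically, $V\leq U$.
\end{proof}

\begin{rem}[Piecewise smooth solutions]\label{rem:piecewise}
Let $u$ be $\mathcal C^1$ and piecewise $\mathcal C^2$, with $u'(0)=0$, and let the equation hold classically on each piece. By \eqref{radial}, the function $\mu:=-r^{k-1}u'-\int_0^rt^{k-1}f$ satisfies $\min(\mu',\mu-h_f)=0$ on each piece. So $\mu$ is nondecreasing, $\mu\geq h_f$, $\mu(0)=h_f(0)$, and $\mu$ is locally constant on $\{\mu>h_f\}$. This forces $\mu=\mu_f$, and $U$ is a viscosity solution.
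\end{rem}

\begin{cor}[Cauchy problem]\label{cor:cauchy}
For each $\xi\in\R$ there is exactly one radial solution to \eqref{eq-plus} with $u(0)=\xi$. It does not depend on $N$, and it depends continuously on $\xi$ in $\mathcal C^1([0,r])$ for each $r<R$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:formula} the problem reads $u(r)=\xi-\int_0^rT(g\circ u)$. If $g$ is globally Lipschitz, the last estimate in \eqref{T-bounds} gives a global solution by Picard iteration, as well as uniqueness and continuous dependence by Gronwall's lemma. The general case follows by truncating $g$.
\end{proof}

\subsection{The possible behaviours}\label{ss:behaviours}

In this subsection $k\geq1$. For a radial solution $u$, we write
$$
p:=-u',\qquad P:=r^{k-1}p,\qquad E:=\frac12p^2+G(u).
$$
Taking $f=g\circ u$ in \eqref{T-bounds} and \eqref{def:T}, we get
\begin{equation}\label{obstacle}
p(r)\geq\frac rkg(u(r)),
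\end{equation}
\begin{equation}\label{flux}
P(r)=\int_0^rt^{k-1}g(u(t))\,dt+\mu_f(r).
\end{equation}
Here $h_f$ is locally Lipschitz, with $h_f'=\frac{r^k}kf'$ almost everywhere. The function $\mu_f$ is locally Lipschitz and nondecreasing, and it is locally constant wherever \eqref{obstacle} is strict. On any interval where $\mu_f$ is constant,
\begin{equation}\label{SOE}
u''+\frac{k-1}ru'+g(u)=0,\qquad\text{and}\qquad E'=-\frac{k-1}rp^2.
\end{equation}

Following \cite{AJ}, we denote by $A$, $B$, $C$ the sets of those $\xi\in(0,\alpha)$ for which the solution has, respectively, the behaviour (c) (localized), (b) (threshold), (a) (unbounded).

\begin{lem}[Three outcomes]\label{lem:three}
Under Assumption \ref{ass:bistable} alone, items (i)--(iv) of Theorem \ref{th:main} hold, $(0,\alpha)=A\cup B\cup C$, and the sets $A$ and $C$ are open.

For $0<\xi<\alpha$, $u$ has a first zero $\rho$, and $P$ is positive and increasing on $(0,\rho]$. Let $(0,b)$ be the largest interval on which $p>0$ and $u>-\gamma$. On $[\rho,b)$, \eqref{SOE} holds and $P$ and $p$ decrease. Moreover $p(b^-)=0$ if $\xi\in A\cup B$, and $u(b^-)=-\gamma$ if $\xi\in B\cup C$.
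\end{lem}

\begin{proof}
Item (i) follows from uniqueness. If $u<-\gamma$ at some radius, then $u'<0$ from there on by \eqref{obstacle}. Moreover $u(R^-)=-\infty$, since otherwise $R=+\infty$ and \eqref{obstacle} gives $u'\to-\infty$. This proves (ii).

Suppose next that $u'(r_1)=0$ and $g(u(r_1))<0$ for some $r_1\geq0$. If $g(u)\leq-\delta<0$ on $[r_1,r]$, then, treating $s\leq r_1$ and $s\geq r_1$ separately in \eqref{def:T}, we find $P(r)\leq-\delta(r^k-r_1^k)/k$. Hence $u'>0$ after $r_1$ as long as $u$ remains in the same component of $\{g<0\}$, and $u$ cannot converge to a point of this component. If $u(r_1)>\alpha$, we deduce $u(R^-)=+\infty$. If $-\gamma<u(r_1)<0$, then \eqref{obstacle} gives $u'\leq Lr|u|$ for some $L>0$ as long as $u<0$. So $u$ stays negative, $R=+\infty$ and $u(+\infty)=0$. Taking $r_1=0$ proves (iii) and (iv).

Let now $0<\xi<\alpha$. By \eqref{flux}, $P$ is positive and increasing as long as $u>0$. If $u$ never vanishes, then $R=+\infty$ and $g(u)\geq\delta u$ for some $\delta>0$, so that $u(r)\leq\xi e^{-\delta r^2/(2k)}$ by \eqref{obstacle}. This is incompatible with $u(r)\geq\int_r^{r+1}p\geq P(1)(r+1)^{1-k}$ for $r\geq 1$. Thus $\rho$ exists.

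On $[\rho,b)$ we have $p>0\geq g(u)$. So \eqref{obstacle} is strict, \eqref{SOE} holds, and $P$ and $p$ decrease. There are three cases.

$\bullet$ If $b<+\infty$ and $p(b)=0$, then $u(b)\neq-\gamma$ by uniqueness for \eqref{SOE}. The second paragraph, with $r_1=b$, gives $\xi\in A$.

$\bullet$ If $b=+\infty$, then $p(+\infty)=0$ and $u$ has a limit in $[-\gamma,0)$. This limit is $-\gamma$, since otherwise $P\to-\infty$. Thus $\xi\in B$.

$\bullet$ If $b<+\infty$ and $p(b)>0$, then $u$ crosses $-\gamma$ at $b$, and $\xi\in C$ by the first paragraph.

Finally, $A$ is characterized by $u'>0$ somewhere, and $C$ by $u<-\gamma$ somewhere. Both are open by Corollary \ref{cor:cauchy}.
\end{proof}

For $0<\xi<\alpha$, let $e(\xi):=E(\rho)=\frac12p(\rho)^2$ be the energy at the first zero.

\begin{lem}[Sufficient conditions]\label{lem:criteria}
Let $0<\xi<\alpha$ and $M\geq\max_{[-\gamma,\alpha]}|g|$.
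\begin{enumerate}
\item[(i)] If $e(\xi)<\Gamma$, or if $e(\xi)=\Gamma$ and $k\geq2$, then $\xi\in A$.
\item[(ii)] If $e(\xi)>\Gamma+(k-1)\gamma\,p(\rho)/\rho$, then $\xi\in C$.
\item[(iii)] If $p(r_1)>1+(M+1)(\alpha+\gamma)$ for some $r_1$ with $k\leq r_1\leq\rho$, then $\xi\in C$.
\item[(iv)] Every $\xi$ close enough to $\alpha$ belongs to $C$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $E(b^-)\geq\Gamma$ if $\xi\in B\cup C$, and $E(b^-)\leq\Gamma$ if $\xi\in A\cup B$. The difference
$$
e(\xi)-E(b^-)=(k-1)\int_\rho^b\frac pr\,p\,dr
$$
lies in $[0,(k-1)\gamma p(\rho)/\rho]$, and it is positive if $k\geq2$. This gives (i) and (ii).

In (iii), as long as $p\geq1$ on $[r_1,b)$, \eqref{flux} yields almost everywhere
$$
p'\geq g(u)-\frac{k-1}rp\geq-(M+1)p=(M+1)u',
$$
whence $p\geq p(r_1)-(M+1)(\alpha+\gamma)>1$. So $p(b^-)>1$ and $\xi\in C$.

As $\xi\to\alpha$, the radius $r_1$ at which $u=\alpha/2$ tends to $+\infty$ by Corollary \ref{cor:cauchy}. Then (iv) follows from \eqref{obstacle} and (iii).
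\end{proof}

When there is one positive hump, we recover the switching rule of \cite{AJ}.

\begin{lem}[Before the first zero]\label{lem:switch}
Let Assumption \ref{ass:hump} hold.
\begin{enumerate}
\item[(i)] If $0<\xi\leq\beta$, then \eqref{SOE} holds on $(0,b)$ and $e(\xi)\leq G(\xi)/k$.
\item[(ii)] If $\beta<\xi<\alpha$, then $u$ reaches $\beta$ at the radius $\tau$ given by
\begin{equation}\label{tau}
\tau^2=2k\int_\beta^\xi\frac{ds}{g(s)},
\end{equation}
$p(\tau)=\tau g(\beta)/k$, and \eqref{SOE} holds on $(\tau,b)$. The map $\xi\mapsto\tau$ is an increasing bijection from $(\beta,\alpha)$ onto $(0,+\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), $f=g\circ u$ is nonincreasing on $[0,\rho]$. So is $h_f$, and thus $\mu_f=0$ there. By \eqref{SOE} and \eqref{obstacle}, $pp'=p\left(g(u)-\frac{k-1}rp\right)\leq\frac1kg(u)p$, and we integrate over $(0,\rho)$.

In case (ii), let $\tau$ be the radius at which $u=\beta$. Then $f$ and $h_f$ are nondecreasing on $[0,\tau]$ and nonincreasing on $[\tau,\rho]$. Hence $\mu_f$ is constant on $[\tau,\rho]$, while $\mu_f=h_f$ on $[0,\tau]$. The latter means $u'=-\frac rkg(u)$, which gives \eqref{tau}. The integral diverges as $\xi\to\alpha$ because $g$ is Lipschitz.
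\end{proof}

\begin{rem}[The case $k=1$]\label{rem:k1}
For $k=1$, $E$ is conserved by \eqref{SOE}. So $e(\xi)=G(\xi)$ for $\xi\leq\beta$, and $e(\xi)=G(\beta)+g^2(\beta)\int_\beta^\xi\frac{ds}{g(s)}$ for $\xi>\beta$. By Lemmas \ref{lem:three} and \ref{lem:criteria}, the classification holds with $\xi_1^*$ the unique solution to $e(\xi)=\Gamma$.
\end{rem}

\subsection{Some comparison tools}\label{ss:tools}

Let $k\geq2$ and let Assumption \ref{ass:hump} hold. We label the solutions starting from $\xi\in(\beta,\alpha)$ by $\tau>0$, and on $[\tau,b)$ we use $\sigma:=\beta-u$ as the independent variable. A dot stands for $\frac d{d\sigma}$, and we put
$$
q(\sigma):=g(\beta-\sigma),\qquad I(\sigma):=\int_0^\sigma q.
$$
Then $r=r(\sigma;\tau)$ and $p=p(\sigma;\tau)$ solve
\begin{equation}\label{system}
\dot r=\frac1p,\qquad\dot p=\frac qp-\frac{k-1}r,\qquad r(0)=\tau,\quad p(0)=\frac{q(0)}k\tau,
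\end{equation}
and $P=r^{k-1}p$ satisfies
\begin{equation}\label{P-dot}
\dot P=\frac{qP}{p^2}=\frac{q\,r^{k-1}}p.
\end{equation}
For every $\tau>0$, $r$ and $p$ are defined and positive on $[0,\beta]$, and $\sigma=\beta$ corresponds to the first zero of $u$. They depend smoothly on $\tau$, since the right-hand side of \eqref{system} is smooth in $(r,p)$. The function $q$ is Lipschitz and nonincreasing on $[0,\beta]$, and negative on $(\beta,\beta+\gamma)$.

\begin{lem}[Monotonicity at the first zero]\label{lem:key}
If $\tau>0$ is such that $\frac12p(\beta;\tau)^2>\frac1kG(\beta)$, then
$$
\partial_\tau p(\beta;\tau)>0\qquad\text{and}\qquad\partial_\tau P(\beta;\tau)>0.
$$
\end{lem}

\begin{proof}
By \eqref{system} and \eqref{obstacle},
$$
\frac d{d\sigma}\left(\frac{p^2}2-\frac Ik\right)=-(k-1)\left(\frac pr-\frac qk\right)\leq0,
$$
an estimate already used in \cite{AJ}. Since $I(\beta)=G(\beta)$, the assumption implies
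\begin{equation}\label{reserve}
kp^2>2I\quad\text{ on }[0,\beta].
\end{equation}

Let $X:=\tau\partial_\tau\ln r$, $Y:=\tau\partial_\tau\ln p$ and $Z:=\tau\partial_\tau\ln P=Y+(k-1)X$. Then $X(0)=Y(0)=1$, $Z(0)=k$, and
\begin{equation}\label{linearized}
\dot X=-\frac{X+Y}{rp},\qquad\dot Y=-\frac{2qY}{p^2}+(k-1)\frac{X+Y}{rp},\qquad\dot Z=-\frac{2qY}{p^2}.
\end{equation}
We introduce three Lipschitz functions, all vanishing at $\sigma=0$:
$$
K:=P(k-Z)-qr^k(1-X),\qquad\zeta:=rp(1-X),\qquad H:=P^2(Z-k)+2Ir^{2k-2}.
$$
From \eqref{system}, \eqref{P-dot} and \eqref{linearized} we compute, almost everywhere,
\begin{align*}
\dot K&=\frac{qr^{k-1}}p(k-Z+2Y)-\frac{qr^{k-1}}p\big(k(1-X)+X+Y\big)-\dot q\,r^k(1-X),\\
\dot\zeta&=\Big(2-k+\frac{qr}p\Big)(1-X)+X+Y,\\
\dot H&=2qr^{2k-2}(Z-k-Y+1)+\frac{4(k-1)Ir^{2k-3}}p.
\end{align*}
Substituting $Z=Y+(k-1)X$, these identities become
\begin{equation}\label{cascade}
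\dot K=-\dot q\,r^k(1-X),\qquad\dot\zeta=2-\frac KP,\qquad\dot H=\frac{2(k-1)r^{2k-3}}p\,(2I-q\zeta).
\end{equation}

Let $\sigma_1$ be the first zero of $Y$ in $(0,\beta]$, or $\sigma_1=\beta$ if there is none. We work on $[0,\sigma_1]$, where $Y\geq0$. Since $\frac d{d\sigma}(rX)=-Y/p\leq0$, we have $rX\leq\tau\leq r$, so $X\leq1$. We now use the identities \eqref{cascade} in turn. As $\dot q\leq0$, the first one gives $K\geq0$. The second one then gives $\zeta\leq2\sigma$. As $q$ is nonnegative and nonincreasing, it follows that $q\zeta\leq2\sigma q\leq2I$. The third one then gives $H\geq0$. Together with \eqref{reserve}, this yields
$$
Z\geq k-\frac{2I}{p^2}>0\quad\text{ on }[0,\sigma_1].
$$
If $Y(\sigma_1)=0$, then \eqref{linearized} gives $\dot Y=Z/(rp)>0$ at $\sigma_1$, which is impossible at a first zero. Hence $\sigma_1=\beta$, $Y(\beta)>0$ and $Z(\beta)>0$.
\end{proof}

Below zero, the order of the pairs $(p,P)$ is preserved. The end of the next proof adapts the separation argument of \cite{PS1,PS2}.

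\begin{lem}[Comparison after the first zero]\label{lem:after}
Let $u_1$, $u_2$ start from $\xi_1,\xi_2\in(\beta,\alpha)$. Assume that $p_2>p_1$ and $P_2>P_1$ at $\sigma=\beta$. If $\xi_1\in B\cup C$, then $\xi_2\in C$.
\end{lem}

\begin{proof}
The functions $r_1$, $p_1$ are defined and positive on $[\beta,\beta+\gamma)$. Wherever $r_2$, $p_2$ are also defined,
\begin{equation}\label{difference}
\frac d{d\sigma}\ln\frac{P_2}{P_1}=q\left(\frac1{p_2^2}-\frac1{p_1^2}\right),\qquad
\dot p_2-\dot p_1=q\left(\frac1{p_2}-\frac1{p_1}\right)+(k-1)\left(\frac1{r_1}-\frac1{r_2}\right).
\end{equation}
Since $q\leq0$, the ratio $P_2/P_1$ is nondecreasing as long as $p_2\geq p_1$. At a first point where $p_2=p_1$, we would thus have $P_2>P_1$, hence $r_2>r_1$ and $\dot p_2>\dot p_1$, a contradiction. Therefore $p_2$ is defined and larger than $p_1$ on all of $[\beta,\beta+\gamma)$, and $\xi_2\notin A$.

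Suppose that $\xi_2\in B$. Then $p_2$, and hence $p_1$, tends to $0$ as $\sigma\to\beta+\gamma$, so that $\xi_1\in B$ as well. If $r_2>r_1$ on $[\beta,\beta+\gamma)$, then $p_2-p_1$ is positive and increasing by \eqref{difference}, and cannot tend to $0$. Since $r_2-r_1$ is strictly decreasing, we conclude that
\begin{equation}\label{ordered}
r_2<r_1\quad\text{ for $\sigma$ close to }\beta+\gamma.
\end{equation}
For such $\sigma$, \eqref{P-dot} gives $\frac d{d\sigma}(P_2^2-P_1^2)=2q(r_2^{2k-2}-r_1^{2k-2})\geq0$. The limits $\ell_i$ of the decreasing functions $P_i$ thus satisfy $\ell_2>\ell_1$. In the original variable, $-r^{k-1}u_i'(r)\to\ell_i$, so $u_2-u_1$ is eventually strictly decreasing. As it tends to $0$, we get $u_2(r)>u_1(r)$ for large $r$. This contradicts \eqref{ordered}.
\end{proof}

\section{Radial solutions}\label{s:radial}

\subsection{Uniqueness of the threshold}\label{ss:unique}

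We prove Theorem \ref{th:main}. In view of Corollary \ref{cor:cauchy} and Lemma \ref{lem:three}, it remains to identify $A$, $B$ and $C$.

If $0<\xi\leq\beta$, then $e(\xi)\leq G(\beta)/k\leq\Gamma$ by Lemma \ref{lem:switch} and \eqref{area}. So $(0,\beta]\subset A$ by Lemma \ref{lem:criteria} (i). The set $B\cup C$ is closed in $(0,\alpha)$, and nonempty by Lemma \ref{lem:criteria} (iv). It therefore has a smallest element $\xi_k^*\in(\beta,\alpha)$. Then $(0,\xi_k^*)\subset A$, and $\xi_k^*\in B$ because $C$ is open.

Let $\tau_k$ correspond to $\xi_k^*$ through \eqref{tau}. By Lemma \ref{lem:criteria} (i) and \eqref{area},
$$
\frac12p(\beta;\tau_k)^2>\Gamma\geq\frac1kG(\beta).
$$
Lemma \ref{lem:key} says that $p(\beta;\cdot)$ increases as long as $\frac12p(\beta;\cdot)^2>\frac1kG(\beta)$. This inequality therefore persists on $[\tau_k,+\infty)$, and both $p(\beta;\cdot)$ and $P(\beta;\cdot)$ are strictly increasing there. Lemma \ref{lem:after}, with $\xi_1=\xi_k^*$, gives $(\xi_k^*,\alpha)\subset C$. Theorem \ref{th:main} is proved. \qed

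\subsection{Nonlinearities with several thresholds}\label{ss:several}

We prove Theorem \ref{th:optimal}. Since $A$ and $C$ are open and disjoint, there is a threshold between any point of $A$ and any point of $C$. Both constructions use abrupt variations of $g$. For the Laplacian, such variations are known to produce several ground states \cite{CGH}.

\subsubsection{The constant $k$ is optimal}

Fix $k\geq2$ and $\kappa>k$. We start with a limiting problem, in which $\beta=1$, $g=1$ on $(0,1)$ and $g(1)=k+1$. For $\tau>0$, the solution to $p'+\frac{k-1}rp=1$ with $p(\tau)=\frac{k+1}k\tau$ is
$$
\bar p_\tau(r)=\frac rk+\frac{\tau^k}{r^{k-1}},\qquad r\geq\tau.
$$
Define $\rho_\tau>\tau$ by $\int_\tau^{\rho_\tau}\bar p_\tau=1$, that is
$$
\frac{\rho_\tau^2-\tau^2}{2k}+\tau^2\int_1^{\rho_\tau/\tau}t^{1-k}dt=1,
$$
and let $e_\tau:=\frac12\bar p_\tau(\rho_\tau)^2$. As $\tau\to0$, we have $\rho_\tau\to\sqrt{2k}$ and $e_\tau\to1/k$. Moreover
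$$
\frac{ke_\tau-1}{\tau^2}=\frac1{2k}-\int_1^{\rho_\tau/\tau}t^{1-k}dt+\left(\frac\tau{\rho_\tau}\right)^{k-2}+\frac k2\left(\frac\tau{\rho_\tau}\right)^{2k-2},
$$
which tends to $-\infty$ if $k=2$, and to $\frac1{2k}-\frac1{k-2}<0$ if $k\geq3$. So $e_\tau$ tends to $1/k$ from below. We can thus fix $0<\tau'<\tau''$ and a number $\Gamma$ such that
\begin{equation}\label{inversion}
\frac1\kappa<e_{\tau''}<\Gamma<e_{\tau'}.
\end{equation}

For small $\ep>0$, choose $g_\ep\in\mathcal C^\infty(\R)$ with exactly two critical points, both nondegenerate, which satisfies Assumptions \ref{ass:bistable} and \ref{ass:hump} with $\gamma=\ep$, $\beta=1$, $\alpha=1+\ep$, and
$$
g_\ep(1)=k+1,\qquad|g_\ep-1|\leq\ep\ \text{ on }[\ep,1-\ep],\qquad\int_{-\ep}^0|g_\ep|=\Gamma.
$$
We have $0\leq g_\ep\leq k+1$ on $[0,\alpha]$. Hence, as $\ep\to0$, $g_\ep\to1$ in $L^1(0,1)$ and $\int_0^\alpha g_\ep\to1<\kappa\Gamma$.

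Fix $\tau\in\{\tau',\tau''\}$. The initial data in \eqref{system} do not depend on $\ep$. With these data and $q\equiv1$ in the differential equations, the solution is the one of the limiting problem, for which $r$ and $p$ are bounded away from $0$ on $0\leq\sigma\leq1$. Near this trajectory, the right-hand side of \eqref{system} is Lipschitz in $(r,p)$, uniformly in $\ep$. By Gronwall's lemma, the solution associated with $g_\ep$ converges to it uniformly on $[0,1]$. So the energy at the first zero tends to $e_\tau$, and $\gamma p(\rho)/\rho\to0$.

Now fix $\ep$ small, and let $\xi'<\xi''$ correspond to $\tau'<\tau''$ through \eqref{tau}. By \eqref{inversion} and Lemma \ref{lem:criteria} (i)--(ii), $\xi'\in C$ and $\xi''\in A$. By Lemmas \ref{lem:criteria} and \ref{lem:switch}, the values close to $0$ are in $A$ and those close to $\alpha$ are in $C$. Each of the intervals $(0,\xi')$, $(\xi',\xi'')$ and $(\xi'',\alpha)$ thus contains a threshold, which proves (i). \qed

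\subsubsection{Odd nonlinearities with several humps}

Let $g_0(s):=s-s^3$, for which $\alpha=\gamma=1$, $\beta=1/\sqrt3$ and $\Gamma=1/4$. Let $e_0(\xi)$ be the corresponding energy at the first zero. By Lemma \ref{lem:switch} and the monotonicity of $E$, there is $\bar\xi\in(\beta,1)$ such that $e_0<1/4$ on $(0,\bar\xi)$. Fix
$$
0<a_0<c_1<a_1<\dots<c_n<a_n<\bar\xi.
$$
For small $\ep>0$, let $J_\ep:=\bigcup_j(c_j-2\ep,c_j+2\ep)$. Let $\chi_\ep:\R\to[\ep^2,1]$ be smooth and even, equal to $\ep^2$ on each $[c_j-\ep,c_j+\ep]$ and to $1$ on $[0,+\infty)\setminus J_\ep$. The function $g_\ep:=\chi_\ep g_0$ is smooth and odd, and satisfies Assumption \ref{ass:bistable}. Also $|g_\ep|\leq1$ on $[-1,1]$, and $\Gamma_\ep:=\int_0^1g_\ep\to1/4$.

$\bullet$ We first show that $c_j\in C$ for small $\ep$. For the solution starting from $c_j$, \eqref{T-bounds} gives $p\leq\ep^2r$ as long as $u\geq c_j-\ep$. This solution thus reaches $a_0$ at a radius $r_1\geq\sqrt{2/\ep}$. By \eqref{obstacle}, $p(r_1)\geq r_1g_0(a_0)/k$, and Lemma \ref{lem:criteria} (iii) applies with $M=1$.

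$\bullet$ Next we show that $a_j\in A$ for small $\ep$. Let $u_\ep$ and $u_0$ be the solutions starting from $a_j$ for $g_\ep$ and $g_0$, with first zeros $\rho_\ep$ and $\rho_0$. Since $e_0(a_j)<1/4$, $u_0$ is global and negative on $(\rho_0,+\infty)$. Put $m_\ep:=\min(\rho_\ep,\rho_0+1)$.

There is $\delta\in(0,\rho_0)$, independent of small $\ep$, such that $u_\ep=u_0\notin J_\ep$ on $[0,\delta]$. Since $P$ increases up to the first zero, $-u_\ep'$ is bounded below on $[\delta,m_\ep]$ by a positive constant independent of $\ep$. Hence the set
$$
\mathcal N_\ep:=\{r\in[0,m_\ep]:u_\ep(r)\in J_\ep\}\subset(\delta,m_\ep]
$$
has measure $O(\ep)$. We claim that
$$
0\leq T(g_0\circ u_\ep)-T(g_\ep\circ u_\ep)\leq O(\ep)\quad\text{ on }[0,m_\ep].
$$
The difference vanishes on $[0,\delta]$, and it is nonnegative because $T$ is order preserving. For $r>\delta$, take a maximizer $s$ in \eqref{def:T} for $g_0\circ u_\ep$, and move it to the left by $O(\ep)$ so that it lies outside $\mathcal N_\ep$. The expression to be maximized changes by $O(\ep)$, since $g_0\circ u_\ep$ is uniformly Lipschitz by \eqref{T-bounds}. Replacing then $g_0$ by $g_\ep$ affects only the integral term, again by $O(\ep)$. This proves the claim.

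By the claim, \eqref{T-bounds} and Gronwall's lemma, $u_\ep-u_0=O(\ep)$ in $\mathcal C^1([0,m_\ep])$. It follows that $m_\ep=\rho_\ep$ for small $\ep$, that $\rho_\ep\to\rho_0$, and that $\frac12u_\ep'(\rho_\ep)^2\to e_0(a_j)<1/4$. Lemma \ref{lem:criteria} (i) gives $a_j\in A$.

There is therefore a threshold between any two consecutive points of $a_0,c_1,\dots,c_n,a_n$, and one more in $(a_n,1)$ by Lemma \ref{lem:criteria} (iv). This proves (ii). \qed

\medskip

The points $c_j$ may be taken all in $(0,\beta)$, or all in $(\beta,\bar\xi)$. So neither of the two monotonicity conditions in Assumption \ref{ass:hump} can be omitted.

\subsection{Dependence of the threshold on $k$}\label{ss:k}

We prove Theorem \ref{th:k}. For $j\geq1$, let $u_j$ be the solution starting from $\xi_j^*$ for the operator $\P_j^+$. Since $G(\beta)<\Gamma$, we have $\xi_j^*>\beta$, also for $j=1$. Let $\tau_j$ be the radius at which $u_j=\beta$, and $\theta_j:=\tau_j/j$. By \eqref{tau}, the sequence in the statement is $\theta_j^2/2$.

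In the variable $\sigma\in[0,\beta+\gamma)$, we have $p_j(0)=\theta_jg(\beta)$. We set
$$
t_j:=r_j-\tau_j,\qquad D(\sigma):=\Gamma-G(\beta-\sigma)>0,\qquad\Psi_j:=\frac12p_j^2-D.
$$
Thus $\Psi_j$ is the energy minus its limit $\Gamma$. It vanishes for $j=1$ and is positive for $j\geq2$. At $\sigma=0$ this gives $\theta_1<\theta_2$.

\medskip

\noindent{\bf Monotonicity.} Let $2\leq k<l$, and assume by contradiction that $\theta_k\geq\theta_l$. Define
$$
\omega_j(t):=\left(1+\frac t{\tau_j}\right)^{2j-2},\qquad W_j:=\omega_j(t_j)\Psi_j.
$$
Since $\dot t_j=1/p_j$ and $\dot\Psi_j=-(j-1)p_j/r_j$, we have
\begin{equation}\label{W}
\dot W_j=-\frac{\omega_j'(t_j)}{p_j}D.
\end{equation}
For $t\geq0$,
$$
\frac{\omega_k'(t)}{\omega_k(t)}=\frac{2(k-1)}{k\theta_k+t}<\frac{2(l-1)}{l\theta_l+t}=\frac{\omega_l'(t)}{\omega_l(t)}.
$$
Hence $\omega_k\leq\omega_l$ and $\omega_k'<\omega_l'$, and these four functions are increasing.

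We have $p_k(0)\geq p_l(0)$, and in case of equality \eqref{system} gives $\dot p_k(0)>\dot p_l(0)$. So $p_k>p_l$ on a maximal interval $(0,\sigma_1)$. On this interval $t_k<t_l$, and by \eqref{W} the function $W_k-W_l$ increases strictly from a nonnegative value. If $\sigma_1<\beta+\gamma$, then $\Psi_k=\Psi_l>0$ at $\sigma_1$, whence $W_k\leq W_l$ there, a contradiction. Thus $\sigma_1=\beta+\gamma$.

In particular $W_k$ is bounded below by a positive constant as $\sigma\to\beta+\gamma$. Since $W_k\leq\frac12\tau_k^{2-2k}P_k^2$, there is $\delta>0$ such that $-u_k'(r)\geq\delta r^{1-k}$ for large $r$. On the other hand $u_l'(r)=O(r^{1-l})$, because $P_l$ eventually decreases. So $u_k(\tau_k+t)-u_l(\tau_l+t)$ is eventually strictly decreasing. It tends to $0$, hence it is positive for large $t$. This contradicts $t_k<t_l$, and we conclude that $\theta_k<\theta_l$.

\medskip

\noindent{\bf The limit.} By Lemma \ref{lem:criteria} (iii) with $r_1=k\theta_k$, the sequence $(\theta_k)$ is bounded. Write its limit as $1/c_*$. The function $\phi_k(t):=u_k(\tau_k+t)$ solves
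$$
\phi_k''+\frac{k-1}{k\theta_k+t}\phi_k'+g(\phi_k)=0,\qquad\phi_k(0)=\beta,\quad\phi_k'(0)=-\theta_kg(\beta),
$$
and takes its values in $(-\gamma,\beta]$. It converges in $\mathcal C^1_{loc}([0,+\infty))$ to the solution $\phi$ of the Cauchy problem in \eqref{wave} with $c=c_*$. In the limit, $\phi'\leq0$, $\phi\geq-\gamma$ and $\frac12\phi'^2\geq\Gamma-G(\phi)$. The value $-\gamma$ is never attained, since $\phi'$ would vanish there and $\phi$ would be constant. As $G<\Gamma$ on $(-\gamma,\beta]$, we get $\phi'<0$ and $\phi(+\infty)=-\gamma$. So $\phi$ solves \eqref{wave}.

Suppose that \eqref{wave} is solvable for two speeds $c_1<c_2$. In the variable $\sigma$, the slopes $p_i=-\phi_i'$ satisfy $\dot p_i=q/p_i-c_i$ and $p_1(0)>p_2(0)$, so $p_1>p_2$ throughout. Then $p_1-p_2$ increases on $(\beta,\beta+\gamma)$, whereas both slopes decrease to $0$ there. This contradiction shows that $c_*$ is unique.

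Finally, $\int_\beta^{\xi_k^*}\frac{ds}{g(s)}=\frac k2\theta_k^2$ increases strictly to $+\infty$. If $g'(\alpha)<0$, then $\int_\beta^\xi\frac{ds}{g(s)}\sim\frac{\ln(\alpha-\xi)}{g'(\alpha)}$ as $\xi\to\alpha$. The last assertions of Theorem \ref{th:k} follow. \qed

\subsection{Further comments}\label{ss:final}

{\bf Thresholds and ground states.} Let $k\geq2$ and let Assumption \ref{ass:hump} hold. For $v\geq0$, consider the saturated nonlinearity and its primitive
$$
\tilde g(v):=g\big(\min(v-\gamma,\beta)\big),\qquad\tilde G(v):=\int_0^v\tilde g.
$$
Given a threshold $\xi$, put $v:=u+\gamma$. If $\xi>\beta$, replace $v$ on $[0,\tau]$ by $\gamma+\beta+\frac{g(\beta)}{2k}(\tau^2-r^2)$. By Lemma \ref{lem:switch}, $v$ is a ground state of
\begin{equation}\label{ground}
\Delta v+\tilde g(v)=0\quad\text{ in }\R^k,
\end{equation}
that is, a positive radial solution vanishing at infinity. Distinct thresholds give distinct values of $v(0)$.

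When $G(\beta)\leq\Gamma$, $\tilde g$ is constant beyond the positive zero $v_0$ of $\tilde G$, so $\tilde g(v)/(v-v_0)$ decreases there. This is the sublinearity condition of Peletier and Serrin \cite{PS1,PS2}, which offers another route to uniqueness in that range. Their condition can fail when $\Gamma<G(\beta)\leq k\Gamma$, because $g$ may be arbitrarily steep on parts of $(0,\beta)$.

\medskip

\noindent{\bf Cubic nonlinearities.} We recall two uniqueness theorems in the form that we need. Let $\tilde g\in\mathcal C^1([0,+\infty))$ vanish at $0$, be negative on $(0,\gamma)$ and positive on $(\gamma,+\infty)$. Then \eqref{ground} has at most one ground state in each of the following cases:
\begin{itemize}
\item $k\geq3$, and $v\tilde g'(v)/\tilde g(v)$ is nonincreasing on $(\gamma,+\infty)$ (Serrin and Tang \cite{ST});
\item $k=2$, and $(\tilde G/\tilde g)'\geq0$ on $(0,+\infty)\setminus\{\gamma\}$ (Pucci and Serrin \cite{PuS}).
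\end{itemize}

\begin{cor}[All cubic nonlinearities]\label{cor:cubic}
Let $g(s)=s(s+\gamma)(\alpha-s)$, with arbitrary $\alpha,\gamma>0$. For every $k\geq1$, the classification (i)--(v) of Theorem \ref{th:main} holds with some $\xi_k^*\in(0,\alpha)$.
\end{cor}

\begin{proof}
We have $G(\alpha)-\Gamma=\frac1{12}(\alpha+\gamma)^3(\alpha-\gamma)$. By Theorem \ref{th:main} and Remark \ref{rem:k1}, we may therefore assume $\alpha>\gamma$ and $k\geq2$. Since $g'(\beta)=0$, $\tilde g$ is of class $\mathcal C^1$. On $(\gamma,\gamma+\beta]$, the quotient
$$
\frac{v\tilde g'(v)}{\tilde g(v)}=1+\frac v{v-\gamma}-\frac v{\alpha+\gamma-v}
$$
decreases to $0$, and $v\tilde g'/\tilde g$ vanishes afterwards. So the first criterion applies when $k\geq3$.

On $[0,\gamma+\beta]$, $\tilde G$ coincides with the quartic polynomial $Q(v)=G(v-\gamma)-\Gamma$. This polynomial has a double root at $0$, is negative at $\gamma$, is positive at $\gamma+\alpha$, and tends to $-\infty$. All its roots are thus real, which implies $Q'^2\geq QQ''$. Hence $(\tilde G/\tilde g)'\geq0$ on $(0,\gamma+\beta]\setminus\{\gamma\}$. Beyond $\gamma+\beta$ we have $(\tilde G/\tilde g)'=1$. So the second criterion applies when $k=2$.

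In both cases $B$ has at most one point. The open sets $A$ and $C$ contain, respectively, the values close to $0$ and the values close to $\alpha$. By connectedness, $B=\{\xi_k^*\}$, $A=(0,\xi_k^*)$ and $C=(\xi_k^*,\alpha)$.
\end{proof}

\end{document}
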